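# Exact multimode characterization and ultimate heralding rate of single-photon sources based on cavity-enhanced down conversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raising the heralding rate of a down conversion source contaminates the heralded photon with further photons. This trade-off has so far been quantified for particular pump shapes, mostly at weak driving. We obtain the photon number distribution, purity and Hong-Ou-Mandel visibility of the heralded light exactly, for any pump and any gain, and give closed expressions for continuous driving. We then optimize over all pumps. A cavity of linewidth $\kappa$ emits at most $\kappa$ Schmidt modes per unit time. If every herald is to deliver exactly one photon with probability $P_1$, and never vacuum, the rate cannot exceed $\kappa(1-P_1)/2P_1$. Both limits hold at any gain, and a far-detuned continuous pump approaches them. At high fidelity, this is five times the rate of a resonant pump with a matched filter. For weak pulses of duration $\tau$, the sharp limit is $\kappa\tau+2$ modes.

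## I. Introduction

Photons from spontaneous parametric down conversion (SPDC) in a cavity can be narrow enough in frequency to be stored in atomic memories. This makes them a building block of multiplexed quantum repeaters [1]. Since the pairs are created at random, a higher heralding rate brings more multiphoton errors. The size of this penalty depends on how many temporal modes share the light.

Hellebek, Mølmer and Sørensen [2] characterized the heralded multimode state to first order in the pump power, for an instantaneous pulse, a Gaussian pulse and a resonant continuous wave (CW) pump. In the CW case, their effective models combine single-mode counting statistics with $\kappa/2$ modes per unit time only when the acceptance window is so short that it is usually empty. The analysis has since been applied to repeaters [3]. Gelmini Rodriguez *et al.* [4] showed, in a simplified model with ideal mode filtering, that the multiplexing gain equals the Schmidt number. The choice of detection windows for CW sources is studied in Ref. [5].

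Beyond weak driving, heralded states have been described through Gaussian covariances [6,7], and Ref. [6] optimizes the photon's mode for a CW pump. Unconditional counting statistics are known for the stationary oscillator [8] and follow from Riccati equations for general Gaussian systems [9,10]. Limits have been derived from the photon number distribution [11], from spectral filtering [12,13] and from the cavity coupling [14]. To our knowledge, the best performance allowed by an arbitrary pump waveform has not been determined.

Here we remove the weak driving assumption of Ref. [2], and we then find the limits over all pumps. Section II defines the model. Section III gives the exact characterization and states the limits. Section IV treats specific pumps and shows how the limits are reached, and Section V concludes. Proofs are in the appendices.

## II. Model of the source at arbitrary gain

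### A. Input-output relations and field correlations

We use the setup of Ref. [2], with a signal mode $a_c$ and an idler mode $b_c$ that both decay at rate $\kappa$. The Hamiltonian is $\hbar[\chi(t)a_c^\dagger b_c^\dagger+\text{h.c.}]$. The classical pump amplitude $\chi$ is piecewise continuous, and we allow it to be complex. For $\mathbf w_c=(a_c,b_c^\dagger)^T$, input-output theory [15] gives

$$
\dot{\mathbf w}_c=A\mathbf w_c+\sqrt\kappa\,\mathbf w_{\rm in},\qquad \mathbf w=\mathbf w_{\rm in}-\sqrt\kappa\,\mathbf w_c,\qquad A=\begin{pmatrix}-\kappa/2&-i\chi\\ i\chi^*&-\kappa/2\end{pmatrix}.\tag{1}
$$

The inputs are in vacuum and the cavity is empty at $t=0$. Let $\Phi(t,t')$ be the propagator of $A$, let $e_1,e_2$ be the unit vectors, and put $\Sigma_0=e_2e_2^\dagger$. The matrix $\Sigma_{ij}=\langle w_{c,j}^\dagger w_{c,i}\rangle$ obeys

$$
\dot\Sigma=A\Sigma+\Sigma A^\dagger+\kappa\Sigma_0,\qquad \Sigma(0)=\Sigma_0 .\tag{2}
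$$

Its diagonal elements are $n$ and $n+1$, where $n(t)$ is the photon number in each cavity mode. For $t\ge t'$, the output correlations are

$$
\begin{aligned}
N(t,t')&=\langle a^\dagger(t')a(t)\rangle=\kappa\,e_1^\dagger\Phi(t,t')\Sigma(t')e_1,\\
M(t,t')&=\langle a(t)b(t')\rangle=\kappa\,e_1^\dagger\Phi(t,t')[\Sigma(t')-\Sigma_0]e_2 .
\end{aligned}\tag{3}
$$

The kernel $N$ is Hermitian and is the same for both beams, and $M$ is symmetric. We treat kernels as operators on functions of time.

For a pump of finite duration, the output is a product of two-mode squeezed states [2,16]. Hence there are orthonormal modes $f_\ell$ with

$$
N=\sum_\ell n_\ell|f_\ell\rangle\langle f_\ell|,\qquad M(t,t')=\sum_\ell\sqrt{n_\ell(1+n_\ell)}\,f_\ell(t)f_\ell(t').\tag{4}
$$

The Schmidt number is $K=(\operatorname{Tr}N)^2/\operatorname{Tr}N^2$.

### B. The heralded state

As in Ref. [2], a click at $t_c$ applies $b(t_c)$ and the remaining idler light is traced out. This is appropriate for a small idler efficiency, which multiplies all rates and is omitted below.

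Define $m(t)=M(t,t_c)/\sqrt{N(t_c,t_c)}$. By Wick's theorem, the heralded signal has the normally ordered characteristic function $(1-|\langle f|m\rangle|^2)e^{-\langle f|N|f\rangle}$. Equivalently,

$$
\hat\rho_{A|t_c}=(1+\partial_\epsilon)\,\hat\rho_{\rm th}\big(N+\epsilon|m\rangle\langle m|\big)\Big|_{\epsilon=0},\tag{5}
$$

where $\hat\rho_{\rm th}(N)$ is the thermal state with kernel $N$.

The signal may then pass through a *filter*, meaning any passive linear optics, possibly dependent on $t_c$. Examples are an acceptance window, a spectral filter and a mode-selective memory. A filter is an operator $F$ with $\|F\|\le1$. It replaces $N$ and $m$ by $N_F=FNF^\dagger$ and $m_F=Fm$.

## III. Characterization and limits of the heralded states

### A. Counting statistics, purity and visibility

These quantities all follow from two functions,

$$
L(s)=\ln\det(1+sN_F),\qquad H(s)=s\langle m_F|(1+sN_F)^{-1}|m_F\rangle .\tag{6}
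$$

A thermal state has the generating function $e^{-L(s)}$ and the single-photon block $e^{-L(1)}N_F/(1+N_F)$. Equation (5) therefore gives the populations $P_k$ and the single-photon density matrix:

$$
G(s)\equiv\sum_kP_k(1-s)^k=[1-H(s)]\,e^{-L(s)},\tag{7}
$$

$$
P_1\hat\rho_1=e^{-L(1)}\Big\{[1-H(1)]\frac{N_F}{1+N_F}+|\psi\rangle\langle\psi|\Big\},\qquad \psi=(1+N_F)^{-1}m_F .\tag{8}
$$

Squaring Eq. (8) and taking the trace yields the purity,

$$
\varpi_1=\left.\frac{H'^2-(1-H)H''-(1-H)^2L''}{[H'+(1-H)L']^2}\right|_{s=1}.\tag{9}
$$

Next, let two identical heralded states meet on a balanced beamsplitter. Each output is given by Eq. (5) with two operators $(1+\partial_{\epsilon_i})$ and $\epsilon=(\epsilon_1+\epsilon_2)/2$. For threshold detectors of efficiency $s$, the ratio of coincidences to those of distinguishable inputs gives the visibility

$$
\mathcal V=1-\frac{1-e^{-L}(2-2H+H^2)+G(s)^2}{1-2G(s/2)^2+G(s)^2}.\tag{10}
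$$

When the filter is a time window, $L$ and $H$ require only $2\times2$ matrices. Put $h(t)=\sqrt\kappa\,e_1$ inside the window and $h=0$ outside it, and solve

$$
\begin{aligned}
\dot W&=AW+WA^\dagger+s\kappa\Sigma_0-Whh^\dagger W,& W(0)&=s\Sigma_0,\\
-\dot\Lambda&=A^\dagger\Lambda+\Lambda A+s\,hh^\dagger-\kappa\Lambda\Sigma_0\Lambda,&\Lambda(\infty)&=0 .
\end{aligned}\tag{11}
$$

With $\pi=(W/s-\Sigma_0)e_2$, Appendix A shows that

$$
L=\int h^\dagger Wh\,dt,\qquad 1-H=\left.\frac{\pi_2-\pi^\dagger\Lambda(1+W\Lambda/s)^{-1}\pi}{n}\right|_{t=t_c}.\tag{12}
$$

### B. Limit on the number of modes

A *protocol* of duration $\mathcal T$ consists of a pump that vanishes outside $[0,\mathcal T]$ and a set $\mathcal A\subseteq[0,\mathcal T]$ of accepted click times. We count the ring-down of the cavity as part of the protocol by requiring $n(\mathcal T)\le1$. The pump is otherwise arbitrary. It may be pulsed, chirped, or temporarily above threshold.

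The mean number of heralds is $P_S=\int_{\mathcal A}N(t,t)\,dt$. We introduce

$$
u(s)=\frac1{P_S}\int_{\mathcal A}\Big[\frac{N}{1+sN}\Big](t,t)\,dt ,
$$

which is close to one when the light is spread over many weakly occupied modes. Our central result, proved in Appendix B, is that **every protocol obeys**

$$
u(s)\le\frac1{\sqrt{1+2sP_S/\Theta}}+\frac{2\delta}{sP_S},\qquad \Theta=\kappa\mathcal T+\ln\frac{5s(1+2sP_S+\kappa\mathcal T)}{\delta},\tag{13}
$$

for all $s\ge1$ and $0<\delta\le1$. The physical reason is that the pump can squeeze and rotate the cavity field, but cannot change the rate $-\operatorname{Re}\operatorname{Tr}A=\kappa$ at which its phase space contracts.

By the *long-time limit* we mean any sequence of protocols with $\mathcal T\to\infty$ and $P_S/\mathcal T\to R$, where $0<R<\infty$. Bounds in this limit refer to the limit superior. Writing $r=R/\kappa$, Eq. (13) becomes $u(s)\le(1+2sr)^{-1/2}$. The same argument gives, at any gain,

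$$
K/\mathcal T\le\kappa .\tag{14}
$$

### C. Limit on the heralding rate

Let an overline denote the average over accepted clicks, with weight $N(t_c,t_c)/P_S$. Equation (13) leads to two bounds in the long-time limit, both derived in Appendix C.

First, suppose that no accepted click leaves vacuum after the filter, $P_0=0$. Then, for any pump and any such filter,

$$
\overline{\sqrt{P_1}}\le\frac1{\sqrt{1+2R/\kappa}} .\tag{15}
$$

In particular, a source that guarantees a single-photon probability $P_1$ for each click obeys

$$
\boxed{\,R\le\frac\kappa2\,\frac{1-P_1}{P_1}\,}\tag{16}
$$

Second, allow any filter, and let $\mathcal F$ be the fidelity with a pure single photon in any mode, which may depend on $t_c$. Then

$$
\overline{\mathcal F}\le\frac12+\frac1{2\sqrt{1+8R/\kappa}}=1-\frac{2R}\kappa+O(R^2/\kappa^2).\tag{17}
$$

Section IV C shows that Eqs. (14)–(16) are sharp at every rate, and that Eq. (17) is sharp to first order in $R/\kappa$.

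The bounds extend to resonators with several modes, unequal linewidths and internal loss. One replaces $\kappa$ by half the sum of all decay rates (Appendix B). We do not claim sharpness in that generality.

## IV. Results for specific driving fields

### A. Pulses of finite duration

If the click time is ignored and all light is collected, averaging Eqs. (7) and (8) with the help of Eq. (4) gives

$$
G(s)=\frac{(1-s)L'(s)e^{-L(s)}}{P_S},\qquad \varpi_1=-\frac{L''(1)}{L'(1)^2}.\tag{18}
$$

The first equation in (11) thus determines the statistics and purity for any pulse at any gain.

At weak driving $\varpi_1=1/K$, and the finite-time correction to Eq. (14) can be found exactly. For every pump confined to an interval of length $\tau$, Appendix D shows that

$$
K\le\kappa\tau+2\tag{19}
$$

to leading order in the pump strength. The right-hand side is the supremum over pulse shapes for every $\tau>0$.

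### B. Resonant continuous wave

Take $\chi=x\kappa$ with $0<x<1/2$, and a window of length $T$ centered on the click. Define

$$
\mathsf B=\begin{pmatrix}1/2&-x\\-x&1/2\end{pmatrix},\qquad \mathsf Q^2=\begin{pmatrix}1/4+x^2&-x\\-x(1-s)&1/4+x^2\end{pmatrix},
$$

and put $\mathsf C=\cosh(\mathsf Q\kappa T/2)$ and $\mathsf S=\mathsf Q^{-1}\sinh(\mathsf Q\kappa T/2)$. Both depend only on $\mathsf Q^2$. With $\mathsf E=\mathsf Q^2\mathsf S+\mathsf B\mathsf C$ and $\mathsf O=\mathsf C+\mathsf B\mathsf S$, Appendix E gives

$$
e^{L}=\frac{e^{-\kappa T}\det\mathsf E\,\det\mathsf O}{1/4-x^2},\qquad 1-H=\frac{1/4-x^2}{x}\,\big[\mathsf E^{-1}\mathsf O\big]_{21}.\tag{20}
$$

The determinant describes the unconditional statistics studied in Ref. [8], and $H$ adds the herald. Together with Eqs. (7)–(10), they give all populations, the purity and the visibility up to threshold.

As checks, $x\to0$ gives $P_1=1-e^{-\kappa T/2}$. For $\kappa T\gg1$, the term of order $x^2$ gives $P_2=x^2(10+2\kappa T)$. Both agree with Ref. [2].

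### C. Detuned continuous wave

Now take $\chi=x\kappa e^{-i\Delta t}$ and accept all clicks. In the frame rotating at $\Delta/2$, with $\omega$ in units of $\kappa$, Eq. (1) gives the signal spectrum

$$
S(\omega)=\frac{x^2}{(q-\omega^2)^2+\omega^2},\qquad q=\frac{1+\Delta^2/\kappa^2}4-x^2>0 .\tag{21}
$$

Its integral is $r=x^2/2q$, so $q=(1+\Delta^2/\kappa^2)/[4(1+2r)]$. Every rate is therefore available below threshold, at a pump power proportional to $1+\Delta^2/\kappa^2$. Appendix E shows that

$$
u(s)^{-2}=\Big(1+\frac{2sr}q\Big)\Big[1+2\sqrt{q^2+2srq}-2q\Big].\tag{22}
$$

Projecting the signal onto the mode $(1+N)^{-1}m$ gives $P_0=0$ and a pure single-photon component, with

$$
P_1=u(1)^2,\qquad \frac K{\mathcal T}=\frac{\kappa q}{1+q}.\tag{23}
$$

On resonance this yields $P_1=(1+2r)/(1+4r)^3\approx1-10r$. At weak driving it also yields $K=\kappa\mathcal T/5$, the value implicit in Refs. [2,4].

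As $\Delta\to\infty$ at fixed $r$, we have $q\to\infty$. Hence $u(s)\to(1+2sr)^{-1/2}$, $P_1\to1/(1+2r)$ and $K/\mathcal T\to\kappa$. **The limits (14)–(16) are therefore approached at every rate.** In this regime only one photon of each pair is resonant, and the spectrum splits into two Lorentzians of full width $\kappa$.

At weak driving, $P_2=2P_S/(\kappa\mathcal T)$. This is the two-photon error of $\kappa\mathcal T$ independent single-mode sources. It corresponds to twice the mode number of the fixed-bin model in Ref. [2], now with the photon always collected.

The table compares the rates at fidelity $0.99$. The first row minimizes the long-window error $e^{-\kappa T/2}+r(5+\kappa T)$ of Ref. [2] over $T$. The other rows evaluate Eqs. (23) and (17).

| Pump and filter | $10^3R/\kappa$ |
|---|---|
| Resonant CW, best time window | 0.48 |
| Resonant CW, mode filter | 1.0 |
| $\Delta=4\kappa$, mode filter | 4.1 |
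| $\Delta\to\infty$, mode filter | 5.05 |
| Upper bound for all pumps and filters | 5.15 |

Mode filters are hard to build [4], but detuning also helps with a plain window. At weak driving and large $\Delta$, the efficiency is still $1-e^{-\kappa T/2}$, while (Appendix E)

$$
P_2=r\Big[1+\kappa T-\Big(1+\frac{3\kappa T}2\Big)e^{-\kappa T/2}\Big].\tag{24}
$$

For $\kappa T=4$ this is $4.05\,r$, compared with $6.23\,r$ on resonance [2].

## V. Conclusion

We have characterized the heralded light of a cavity SPDC source exactly, for any pump and any gain. The linewidth alone limits the number of modes and the heralding rate at a given photon quality, and no pump shaping can exceed these limits. The resonant CW pump falls short of them by a factor of five at high fidelity, and detuning closes the gap. The price is more pump power and a photon with two frequency components. The detuning must also remain small compared with the free spectral range and the phase-matching bandwidth.

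The bounds assume a predetermined classical pump and heralding on a single click. Feedback on the pump and vetoes by further clicks are not covered. The exact optimum when only time windows are allowed remains open.

## Appendix A: Riccati equations for the heralded state

By Eq. (3), $N_F$ is the covariance of $h^\dagger Z$. Here $Z$ is the classical complex Gaussian process with drift $A$, noise intensity $\kappa\Sigma_0$ and initial covariance $\Sigma_0$.

Split the window at $t_c$ into an earlier part ($-$) and a later part ($+$), and define

$$
\Xi_-(t)=h^\dagger(t)\Sigma(t)\Phi(t_c,t)^\dagger,\qquad \Xi_+(t)=h^\dagger(t)\Phi(t,t_c).
$$

With $\Sigma=\Sigma(t_c)$, the blocks of $N_F$ satisfy $N_{+-}=\Xi_+\Xi_-^\dagger$ and $N_{++}=\Xi_+\Sigma\Xi_+^\dagger+N_0$. The kernel $N_0$ comes from noise entering after $t_c$.

We use three standard results on observing $\sqrt s\,h^\dagger Z$ in unit white noise [17–19]:

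1. The log-determinant of the covariance of the record is $L=\int h^\dagger Wh\,dt$.
2. The filtered covariance is $W(t_c)/s=\Sigma-s\,\Xi_-^\dagger(1+sN_{--})^{-1}\Xi_-$.
3. The backward information matrix is $\Lambda(t_c)=s\,\Xi_+^\dagger(1+sN_0)^{-1}\Xi_+$.

Here $W$ and $\Lambda$ solve Eq. (11).

The two parts of $\sqrt{n}\,m_F$ are $\Xi_-e_2$ and $\Xi_+(\Sigma-\Sigma_0)e_2$. The Schur complement of $1+sN_{--}$ in $1+sN_F$ is $1+sN_0+\Xi_+W\Xi_+^\dagger$, and the corresponding reduced vector is $\Xi_+\pi$. Block inversion gives

$$
nH=(\Sigma-W/s)_{22}+s\,\pi^\dagger\Xi_+^\dagger\big(1+sN_0+\Xi_+W\Xi_+^\dagger\big)^{-1}\Xi_+\pi .
$$

The last term equals $\pi^\dagger\Lambda(1+W\Lambda/s)^{-1}\pi$. Since $\Sigma_{22}=n+1$, Eq. (12) follows.

## Appendix B: Proof of the limit on the number of modes

We say that $X$ has *drift* $B$ and *source* $J$ if $\dot X=BX+XB^\dagger+J$. If $J\ge0$, then $X(t)\ge\Phi_BX(0)\Phi_B^\dagger$, where $\Phi_B$ is the propagator of $B$ from $0$ to $t$.

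**A sum rule.** Let $X(0)>0$ and $J=gg^\dagger$ for a vector $g(t)$. Then

$$
\frac{d}{dt}\ln\det X=2\operatorname{Re}\operatorname{Tr}B+g^\dagger X^{-1}g .
$$

We also have $|h^\dagger g|^2\le(h^\dagger Xh)(g^\dagger X^{-1}g)$. The Cauchy-Schwarz inequality on $[0,\mathcal T]$ therefore gives

$$
\Big(\int|h^\dagger g|\,dt\Big)^2\le\int h^\dagger Xh\,dt\;\Big[\ln\frac{\det X(\mathcal T)}{\det X(0)}-2\int\operatorname{Re}\operatorname{Tr}B\,dt\Big].\tag{B1}
$$

Log-determinant balances of this kind appear in time-varying versions of Bode's integral [20] and in the entropy balance of the Kalman-Bucy filter [21].

**Auxiliary bounds.** Take the window to be $\mathcal A$, so that $N_F=N_{\mathcal A}$ is the restriction of $N$ to $\mathcal A$. Then $\int h^\dagger\Sigma h=P_S$ and $\int h^\dagger h\le\kappa\mathcal T$. Let $s\ge1$, $A_s=A-Whh^\dagger$ and $\sigma_z=\operatorname{diag}(1,-1)$. Write $\Phi$ and $\Phi_s$ for the propagators of $A$ and $A_s$ from time $0$.

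Equations (2) and (11), together with $A\sigma_z+\sigma_zA^\dagger=-\kappa\sigma_z$ and $\sigma_zh=h$, give the following drifts and sources.

| Matrix | Drift | Source |
|---|---|---|
| $s\Sigma-W$ | $A$ | $Whh^\dagger W$ |
| $W$ | $A_s$ | $s\kappa\Sigma_0+Whh^\dagger W$ |
| $\partial_sW$ | $A_s$ | $\kappa\Sigma_0$ |
| $W+\sigma_z$ | $A_s$ | $(s-1)\kappa\Sigma_0+(\kappa e_1e_1^\dagger-hh^\dagger)+(1+W)hh^\dagger(1+W)$ |

All these sources and initial values are positive semidefinite, and $2W(0)+\sigma_z\ge1$. Hence

$$
0\le W\le s\Sigma,\qquad \partial_sW\ge0,\qquad \Phi_s\Phi_s^\dagger\le2W+\sigma_z,\qquad \Phi\Phi^\dagger\le2\Sigma+\sigma_z .\tag{B2}
$$

The last inequality is the case $h=0$, $s=1$ of the one before it.

**Two applications of the sum rule.** Put $\epsilon=\delta/(1+2sP_S+\kappa\mathcal T)\le1$, and define

$$
X_1=s\Sigma-W+\epsilon\Phi\Phi^\dagger,\qquad X_2=W-s\,\partial_sW+\epsilon\Phi_s\Phi_s^\dagger .
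$$

Both start from $\epsilon$ times the identity. Both have the source $gg^\dagger$ with $g=Wh$, for which $\int|h^\dagger g|=L$. Their drifts are $A$ and $A_s$, with

$$
-\int\operatorname{Re}\operatorname{Tr}A=\kappa\mathcal T,\qquad -\int\operatorname{Re}\operatorname{Tr}A_s=\kappa\mathcal T+L .
$$

Since $\operatorname{Tr}\Sigma(\mathcal T)\le3$, Eq. (B2) gives $\operatorname{Tr}X_i(\mathcal T)\le9s$. The logarithm in Eq. (B1) is thus at most $2\ln(5s/\epsilon)=2(\Theta-\kappa\mathcal T)$. Also by Eq. (B2), the terms proportional to $\epsilon$ contribute at most $\delta$ to $\int h^\dagger X_ih$. The sum rule now yields

$$
L^2\le2\Theta\,(sP_S-L+\delta),\tag{B3}
$$

$$
L^2\le2(\Theta+L)(L-sL'+\delta).\tag{B4}
$$

Put $y=\Theta+L$. These inequalities read

$$
y^2\le\Theta^2+2\Theta(sP_S+\delta),\qquad sL'\le\delta+\frac{y^2-\Theta^2}{2y}.
$$

The last expression increases with $y$, so

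$$
sL'\le\delta+\frac{sP_S+\delta}{\sqrt{1+2(sP_S+\delta)/\Theta}}\le2\delta+\frac{sP_S}{\sqrt{1+2sP_S/\Theta}} .\tag{B5}
$$

Finally, the function $\varphi(v)=v/(1+sv)$ is concave. Let $\{v_i\}$ be an eigenbasis of $N_{\mathcal A}$ for the functions supported on $\mathcal A$. Jensen's inequality gives

$$
P_Su(s)=\sum_i\langle v_i|\varphi(N)|v_i\rangle\le\sum_i\varphi\big(\langle v_i|N|v_i\rangle\big)=L'(s).
$$

Together with Eq. (B5), this proves Eq. (13).

**Schmidt number.** The derivation of Eq. (B3) also holds for $0<s<1$, with $\epsilon$ and $\Theta$ evaluated at $s=1$. Take $\mathcal A=[0,\mathcal T]$, so that $\operatorname{Tr}N\le P_S+1$. From $\ln(1+v)\ge v-v^2/2$ we get

$$
\frac{s^2}2\operatorname{Tr}N^2\ge\frac{s^2}2\operatorname{Tr}N_{\mathcal A}^2\ge sP_S-L .
$$

In the long-time limit, Eq. (B3) then gives

$$
\liminf\frac{\operatorname{Tr}N^2}{\kappa\mathcal T}\ge\frac2{s^2}\Big[1+sr-\sqrt{1+2sr}\Big].
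$$

The right-hand side tends to $r^2$ as $s\to0$, which proves Eq. (14).

**General resonators.** Let $\mathbf w_c$ list finitely many idler annihilation operators, followed by signal creation operators, and let $\sigma_z=\pm1$ on the two blocks. Assume a quadratic Hamiltonian that conserves the signal-idler number difference, and Markovian damping into vacuum. Then

$$
A\sigma_z+\sigma_zA^\dagger=-\Gamma_1+\Gamma_2,
$$

where $\Gamma_1,\Gamma_2\ge0$ are the damping matrices of the two blocks. It follows that $-2\operatorname{Re}\operatorname{Tr}A=\operatorname{Tr}(\Gamma_1+\Gamma_2)$.

The monitored idler port has $hh^\dagger\le\Gamma_1$. The proof above carries over with $\kappa e_1e_1^\dagger\to\Gamma_1$ and $\kappa\Sigma_0\to\Gamma_2$. In $\Theta$, the rate $\kappa$ becomes $\operatorname{Tr}(\Gamma_1+\Gamma_2)/2$, and the constants in the logarithmic term change. The light in all ports together is still a product of two-mode squeezed states. Appendix C therefore applies as well, with signal loss counted as part of the filter.

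## Appendix C: Proof of the limits on the rate

Let $f$ be the normalized target mode and put $\phi=F^\dagger f$, so that $\|\phi\|\le1$. Define $\nu=\langle\phi|N|\phi\rangle$ and $\eta=|\langle\phi|m\rangle|^2$. The fidelity is at most the probability $p_1$ of finding one photon in $f$. By Eq. (5),

$$
p_1=\frac\nu{(1+\nu)^2}+\eta\,\frac{1-\nu}{(1+\nu)^3}.\tag{C1}
$$

The Cauchy-Schwarz inequality and Eq. (4) give

$$
\frac\eta{1+s\nu}\le\langle m|(1+sN)^{-1}|m\rangle=\frac1s+\Big(1-\frac1s\Big)\frac{[N/(1+sN)](t_c,t_c)}{N(t_c,t_c)} .
$$

The case $s=1$ shows that $\eta\le1+\nu$. Averaging over the clicks gives

$$
\overline{\Big(\frac\eta{1+s\nu}\Big)}\le\frac1s+\Big(1-\frac1s\Big)u(s).\tag{C2}
$$

**No vacuum component.** If $P_0=0$, then $H(1)=1$, and Eq. (8) shows that $\hat\rho_1$ is pure, with mode $f=\psi/\|\psi\|$. For this mode,

$$
\eta=1+\nu=\|\psi\|^{-2},\qquad P_1\le p_1=(1+\nu)^{-2}.\tag{C3}
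$$

For $s>1$, Eq. (C2) now reduces to $\overline{(1+s\nu)^{-1}}\le u(s)$. Letting $s\to1$ gives $\overline{\sqrt{P_1}}\le u(1)$. Equation (13) then proves Eq. (15).

**Arbitrary filters.** We claim that

$$
p_1\le\frac13+\frac23\,\frac\eta{1+4\nu}.
$$

Both sides are affine in $\eta$, so it suffices to check the endpoints. At $\eta=0$, we have $p_1\le1/4$. At $\eta=1+\nu$, the claim is $1+4\nu\le(1+2\nu)(1+\nu)^2$, which holds. Equation (C2) with $s=4$ then gives $\overline{\mathcal F}\le[1+u(4)]/2$, and Eq. (13) proves Eq. (17).

## Appendix D: Weak pulses of finite duration

Set $\kappa=1$ and let the pump be confined to $[0,\tau]$. To lowest order,

$$
M(t,t')=e^{-|t-t'|/2}\,y(\min(t,t')),\qquad \dot y=-y-i\chi,\qquad N=MM^\dagger .
$$

Thus $\operatorname{Tr}N=2\int|y|^2dt$.

To evaluate $\operatorname{Tr}N^2$, order its four time arguments as $t_1<t_2<t_3<t_4$ and write $y_i=y(t_i)$. There are three cyclic arrangements, each occurring eight times. The cycles 1234 and 1243 each contribute $|y_1|^2\operatorname{Re}(y_2^*y_3)\,e^{t_1-t_4}$. The cycle 1324 contributes $|y_1y_2|^2e^{t_1+t_2-t_3-t_4}$. Integrating over two of the times gives

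$$
\operatorname{Tr}N^2=\iint_{t<t'}dt\,dt'\;e^{t-t'}|y(t)|^2\Big[4|y(t')|^2+8\Big|\int_t^{t'}y\Big|^2\Big].\tag{D1}
$$

After the pulse, $y(t)=y_\tau e^{\tau-t}$. Let $\mu$ be the measure with density $|y|^2$ on $[0,\tau]$ and an additional point mass $|y_\tau|^2/2$ at $\tau$. Its total mass is $\operatorname{Tr}N/2$. We claim that

$$
\operatorname{Tr}N^2\ge2\iint e^{-|t-t'|}\,d\mu(t)\,d\mu(t').\tag{D2}
$$

We compare the two sides in three regions of Eq. (D1).

- For $t,t'<\tau$, the first term of Eq. (D1) equals the corresponding part of Eq. (D2), and the second is nonnegative.
- For $t<\tau<t'$, put $c=\int_t^\tau y$. The $t'$ integral is $e^{t-\tau}|y(t)|^2$ multiplied by
$$
\frac43|y_\tau|^2+8\int_0^1|c+vy_\tau|^2dv\ge\Big(\frac43+\frac8{12}\Big)|y_\tau|^2=2|y_\tau|^2 .
$$
This is the cross term of Eq. (D2).
- For $t,t'>\tau$, Eq. (D1) gives $|y_\tau|^4$, while Eq. (D2) requires only $|y_\tau|^4/2$.

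Now let $\mu_0$ have unit density on $[0,\tau]$ and a unit mass at each end. Its total mass is $\tau+2$, and $\int e^{-|t-t'|}d\mu_0(t')=2$ for all $t\in[0,\tau]$. The kernel $e^{-|t-t'|}$ is positive definite, so the Cauchy-Schwarz inequality applied to $\mu$ and $\mu_0$ gives

$$
(\operatorname{Tr}N)^2\le2(\tau+2)\iint e^{-|t-t'|}\,d\mu\,d\mu\le(\tau+2)\operatorname{Tr}N^2 .
$$

This is Eq. (19).

For sharpness, take $y=y_0(t)e^{-i\Delta t}$ with $y_0$ smooth and supported in $(0,\tau)$. It is produced by the pump $\chi=i(\dot y+y)$. As $\Delta\to\infty$, the second term of Eq. (D1) vanishes by the Riemann-Lebesgue lemma and dominated convergence. Letting $|y_0|^2dt$ converge weakly to a multiple of $\mu_0$ then gives $K\to\tau+2$.

## Appendix E: Continuous driving

We again set $\kappa=1$. Below threshold, the kernels of a long constant pump converge exponentially to their stationary forms away from its ends, and $N$ stays uniformly bounded. Centered on a click, $N$ and $(1+sN)^{-1}$ therefore converge strongly, and $m$ converges in norm. The stationary expressions are thus long-time limits of finite protocols.

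**Resonant pump.** Equation (3) gives

$$
N=x\mathcal G_{12}=x\mathcal G_{21},\qquad M=-ix\mathcal G_{11}=-ix\mathcal G_{22},\qquad \mathcal G(t,t')=(2\mathsf B)^{-1}e^{-\mathsf B|t-t'|}.
$$

On the window, $\mathcal G$ is the Green's function of $\mathsf B^2-\partial_t^2$ with the conditions $\dot v\pm\mathsf Bv=0$ at $t=\pm T/2$. Let $\mathcal G^s$ be the Green's function of $\mathsf Q^2-\partial_t^2$ with the same conditions. Since $\mathsf Q^2=\mathsf B^2+sx\,e_2e_1^\dagger$,

$$
\mathcal G^s=\mathcal G-sx\,\mathcal Ge_2(1+sN_F)^{-1}e_1^\dagger\mathcal G .
$$

Taking components gives

$$
L'(s)=x\int\mathcal G^s_{12}(t,t)\,dt,\qquad N(0,0)(1-H)=x\,\mathcal G^s_{21}(0,0),\tag{E1}
$$

where $N(0,0)=x^2/(2\det\mathsf B)$.

We treat even and odd functions separately on $[0,T/2]$, by the Gel'fand-Yaglom method [22]. Let $Y=\cosh\mathsf Qt$ in the even sector and $Y=\mathsf Q^{-1}\sinh\mathsf Qt$ in the odd sector. Define

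$$
\tilde Y=\cosh\mathsf Q(T/2-t)+\mathsf B\mathsf Q^{-1}\sinh\mathsf Q(T/2-t).
$$

The Wronskian $\mathsf D=\tilde Y\dot Y-\dot{\tilde Y}Y$ is constant, and equals $\mathsf E$ or $\mathsf O$ in the respective sectors. The sector's Green's function at equal times is $Y\mathsf D^{-1}\tilde Y$.

Differentiating $\ddot Y=\mathsf Q^2Y$ with respect to $s$ gives $\partial_s\mathsf D=x\int\tilde Ye_2e_1^\dagger Y\,dt$. Hence Eq. (E1) becomes $L'=\partial_s\ln(\det\mathsf E\det\mathsf O)$. At $s=0$, we have $\det\mathsf E\det\mathsf O=e^T\det\mathsf B$. Only the even sector contributes at $t=0$, and $\tilde Y(0)=\mathsf O$, so $\mathcal G^s(0,0)=\mathsf E^{-1}\mathsf O/2$. These relations give Eq. (20).

**Detuned pump.** For $q,g>0$,

$$
\int\frac{d\omega}{2\pi}\frac1{(q-\omega^2)^2+g^2\omega^2}=\frac1{2gq}.
$$

The function $S/(1+sS)$ has this form, with numerator $x^2$. Its parameters are $q_s=\sqrt{q^2+sx^2}$ and $g_s^2=1+2(q_s-q)$. Therefore $u(s)=q/(g_sq_s)$, which is Eq. (22). Moreover,

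$$
\int S^2\,\frac{d\omega}{2\pi}=-r\,u'(0)=r^2(1+1/q),
$$

which gives the Schmidt number in Eq. (23).

For the unfiltered light, Eq. (4) gives $H(1)=1$ and $\|\psi\|^2=u(1)$. Projecting onto $\psi$ thus gives $\eta=1+\nu=1/u(1)$. Hence $P_0=0$ and $P_1=u(1)^2$.

Finally, at weak driving, Eq. (7) gives $P_2=\|m_F\|^2\operatorname{Tr}N_F+\langle m_F|N_F|m_F\rangle$. For large $\Delta$ and $t_c=0$, up to a constant phase in $m$,

$$
m(t)=\frac{e^{-|t|/2}}{\sqrt2}\,e^{-i\Delta\min(t,0)},\qquad N(t,t')\simeq\frac r2\,e^{-|t-t'|/2}\big[1+e^{-i\Delta(t-t')}\big].
$$

The first term of $P_2$ is $rT(1-e^{-T/2})$. In the second, the oscillating contributions vanish as $\Delta\to\infty$, leaving $r\int_0^{T/2}te^{-t}dt$. Their sum is Eq. (24).
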